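\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mls}{\mathscr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}

\title[Filtered equivalences of symplectic varieties]{Filtered derived equivalences of K3 surfaces and symplectic varieties}
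\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieblich and Olsson showed that a strongly filtered derived equivalence of K3 surfaces over an algebraically closed field of odd characteristic acts on cohomology like an isomorphism. We prove, over every field, that its kernel has the same class as the graph of an isomorphism in the integral Grothendieck group of the product. The same theorem is proved in all dimensions for symplectic varieties in characteristic $0$, and for irreducible symplectic varieties in characteristic greater than the dimension which have torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. In each case, an equivalence which only preserves the class of a point already forces the two varieties to be birational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{pg}\label{P:setup}
Let $X$ and $Y$ be smooth projective geometrically connected varieties of dimension $d>0$ over a field $k$, and let $P\in D(X\times Y)$ be a complex for which
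$$
\Phi_P:D(X)\rightarrow D(Y),\qquad E\mapsto R\pr_{2*}(\pr_1^*E\otimes^{\mathbb L}P)
$$
is an equivalence of bounded derived categories of coherent sheaves. We call $\Phi_P$ \emph{filtered} if it takes the cohomology class of a point to plus or minus the class of a point. We call it \emph{strongly filtered} if in addition the sign is plus, $\det\Phi_P(\mls O_X)$ is trivial, and $\det \Phi_P(L)$ is ample or antiample for some ample line bundle $L$ on $X$.

For K3 surfaces these are the notions of Lieblich and Olsson (see Section \ref{S:filtered}). Their theorem \cite[1.2]{LO2} says that if $k$ is algebraically closed of odd characteristic, then a strongly filtered equivalence of K3 surfaces acts on \'etale and crystalline cohomology in the same way as some isomorphism $X\rightarrow Y$. Our aim is to remove the hypotheses on the field, to pass from cohomology to integral $K$-theory, and to extend the theorem to higher dimensions. Throughout the paper we are in one of the following cases.
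\begin{enumerate}
\item[(A)] $X$ and $Y$ are K3 surfaces, and $k$ is arbitrary.
\item[(B)] $k$ has characteristic $0$, and $X$ carries a nowhere degenerate $2$-form.
\item[(C)] $k$ is perfect of characteristic $p>d$. For both $X$ and $Y$, the space $H^0(\Omega^2)$ is spanned by a nowhere degenerate form, the crystalline cohomology is torsion-free, and the Hodge--de Rham spectral sequence degenerates at $E_1$.
\end{enumerate}
Case (B) includes all projective hyperk\"ahler varieties, whatever their deformation type. Case (C) includes Hilbert schemes of $n$ points on K3 surfaces when $p>2n$, by \cite[Proposition A.3]{Zou}.
\end{pg}

\begin{thm}\label{T:main}
In each of the cases {\rm (A), (B), (C)}, if $\Phi_P$ is strongly filtered then there is an isomorphism $\sigma:X\rightarrow Y$ over $k$ whose graph $\Gamma_\sigma$ satisfies
$$
[P]=[\mls O_{\Gamma_\sigma}]\quad\text{in }K_0(X\times Y).
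$$
\end{thm}

In particular $P$ and $\mls O_{\Gamma_\sigma}$ have the same Mukai vector in $\mathrm{CH}^*(X\times Y)_\Q$. So $\Phi_P$ and $\sigma$ agree on the Mukai motive itself, taken modulo rational equivalence, and hence on rational Chow groups and on every cohomological realization. Without the condition on ample classes we obtain the following.

\begin{thm}\label{T:bir}
In each of the cases {\rm (A), (B), (C)}, if $\Phi_P$ is filtered then $X$ and $Y$ are birational over $k$. Moreover there is a ring isomorphism $\psi:K_0(X)\rightarrow K_0(Y)$ such that
$$
[\Phi_P(E)]=[\Phi_P(\mls O_X)]\cdot\psi([E])\quad\text{for all }E\in D(X).
$$
\end{thm}

On a K3 surface or a hyperk\"ahler variety a numerically trivial line bundle is trivial, so an autoequivalence acting trivially on cohomology is strongly filtered. Theorem \ref{T:main} therefore has the following consequence.

\begin{cor}\label{C:auto}
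Let $X$ be a K3 surface over any field or a complex projective hyperk\"ahler variety, and let $\Phi_P$ be an autoequivalence of $D(X)$ acting trivially on cohomology. Then $[P]=[\mls O_{\Gamma_\sigma}]$ for an automorphism $\sigma$ acting trivially on cohomology. If $\mathrm{Aut}(X)$ acts faithfully on cohomology, then $[P]=[\mls O_\Delta]$.
\end{cor}

\begin{pg}
For K3 surfaces over an algebraically closed field, the first assertion of Theorem \ref{T:bir} is \cite[6.1]{LO1}. For complex K3 surfaces, the cohomological form of Theorem \ref{T:main} follows from the global Torelli theorem and the orientation theorem of Huybrechts, Macr\`\i\ and Stellari \cite{HMS}, and the Chow-theoretic form of Corollary \ref{C:auto} is due to Huybrechts \cite{Huy}. Bragg and Yang \cite[Theorem 1.5]{BY} extended the cohomological statement to compositions of twisted equivalences of K3 surfaces in characteristic at least $5$. These results concern surfaces, and they rest on a complex or crystalline global Torelli theorem.

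In higher dimensions, Lieblich and Olsson \cite{LO3} ask when an equivalence preserving the codimension filtration on numerical Chow groups, together with the filtrations on Hochschild homology and cohomology, forces birationality. Theorem \ref{T:bir} and Lemma \ref{L:num} show that for complex hyperk\"ahler varieties the first condition is enough.
\end{pg}

\begin{pg}
Our proof uses neither a global Torelli theorem nor the Tate conjecture. From \cite{HMS} and \cite{Huy} we take the plan of deforming $P$ along a non-algebraic formal deformation of $X$ and then specializing in $K$-theory. From \cite{LO1} we take the device of deforming $Y$ as a moduli space of complexes on $X$. The obstructions are handled with the semiregularity map \cite{BF,Pr}; Rienks \cite{Ri} has also used this map to deform Fourier--Mukai transforms, including in mixed characteristic. This occupies Sections \ref{S:obs}--\ref{S:def}.

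The difficulty is to understand the generic fiber of the deformed kernel. It need not be a graph: the square of the spherical twist along $\mls O_X$ survives on every deformation of a K3 surface $X$. The analysis in \cite{HMS} is special to surfaces. We instead replace $P$ by $P\otimes\pr_1^*L^m$ \emph{before} deforming. In Section \ref{S:bounded} we show that the sheaves which can arise as limits of cohomology sheaves of deformations of a given complex form a bounded family, independent of the deformation. For a suitable $m$, none of these with support of positive dimension can deform after twisting by $L^m$. This forces the generic fiber to be a graph (Section \ref{S:spec}). We then study the limit of this graph, in the spirit of Matsusaka--Mumford \cite{MM} and Burns--Rapoport \cite{BR}, and prove the theorems in Section \ref{S:proof}.
\end{pg}

\begin{rem}
The restrictions in (C) are used only to construct the deformations of $X$, $Y$, $P$ and the volume forms. We do not know whether they can be dropped when $d>2$. Twisted equivalences are not treated here.
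\end{rem}

\section{Strongly filtered equivalences}\label{S:filtered}

\begin{pg}\label{P:sign}
In all three cases $d$ is even and $\omega_X$ is trivial, so $\omega_Y$ is trivial too. Since K3 surfaces in characteristic $0$ fall under (B), we assume from now on that $k$ has positive characteristic in case (A). Fix an algebraic closure $\bar k$. By the cohomology of $X$ we mean the de Rham cohomology of $X_{\bar k}$ in characteristic $0$, and its rational crystalline cohomology otherwise.

For $x\in X(\bar k)$ and $y\in Y(\bar k)$ write $P_x\in D(Y_{\bar k})$ and $P_y\in D(X_{\bar k})$ for the derived restrictions of $P$. That $\Phi_P$ is filtered means that $\ch(P_x)=\epsilon[\mathrm{pt}]$ with $\epsilon=\pm1$. We call $\epsilon$ the \emph{sign} of $P$. The inverse of $\Phi_P$ has kernel $P^\vee[d]$, so we then also have
\begin{equation}\label{E:point}
\ch(P_y)=\epsilon[\mathrm{pt}].
\end{equation}
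Thus $\Phi_P$ multiplies ranks by $\epsilon$. Tensoring $P$ with line bundles from either factor gives another filtered equivalence with the same sign. Tensoring with $\pr_2^*M$ multiplies $\det\Phi_P(\mls O_X)$ by $M^\epsilon$, so this determinant can always be made trivial.
\end{pg}

\begin{rem}
Suppose $X$ and $Y$ are K3 surfaces and $k=\bar k$. As $\Phi_P$ is an isometry for the Mukai pairing, it preserves the codimension filtration if and only if it sends $(0,0,1)$ to $\pm(0,0,1)$. In that case it sends $(1,0,0)$ to $(1,0,0)$ if and only if $\epsilon=1$ and $\det\Phi_P(\mls O_X)$ is trivial, and then its action on N\'eron--Severi groups is $L\mapsto\det\Phi_P(L)$. The condition on ample cones can be tested on one ample class \cite[\S 2]{LO2}. So our definitions agree with those of \cite{LO2}.
\end{rem}

For hyperk\"ahler varieties too, being filtered is a numerical condition. The next lemma is not needed for the proofs of the theorems.

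\begin{lem}\label{L:num}
Let $X$ and $Y$ be complex hyperk\"ahler varieties of dimension $d=2n$. If $\ch_i(P_x)$ is numerically trivial for $i<d$, then $\Phi_P$ is filtered.
\end{lem}

\begin{proof}
By \cite[Theorems A and B]{Ta}, the action of $\Phi_P$ on cohomology identifies the Looijenga--Lunts--Verbitsky Lie algebras of $X$ and $Y$, as well as the subrings generated by $H^2$. For $Y$ the Lie algebra is $\mathfrak{so}(\widetilde H)$, where $\widetilde H=\C\alpha\oplus H^2(Y,\C)\oplus\C\beta$ is the sum of the Beauville--Bogomolov form $q$ and a hyperbolic plane. The subring is the irreducible submodule of $\mathrm{Sym}^n\widetilde H$ spanned by powers of isotropic vectors, with $\alpha$ in degree $0$ and $\beta$ in degree $4$ \cite[\S 3]{Ta}. The line $H^{2d}(X,\C)$ is stable under a Borel subalgebra. Hence the Mukai vector of $P_x$ is $w^n$ for an isotropic vector $w=r\alpha+\lambda+s\beta$.

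Since $P_x$ has rank $0$, we have $r=0$ and so $q(\lambda)=0$. Suppose $\lambda\neq0$. Then $\ch_n(P_x)$ is a nonzero multiple of $\lambda^n$. This class is real of type $(n,n)$, and $\mathrm{Sym}^nH^2\rightarrow H^{2n}$ is injective, so $\lambda$ is proportional to a real $(1,1)$-class. As $q$ has hyperbolic signature on such classes, $q(\lambda,h)\neq 0$ for $h$ ample. The Fujiki relation gives $\int\lambda^nh^n\neq0$, contrary to the assumption. So $w=s\beta$ and $\ch(P_x)=\chi(P_x)[\mathrm{pt}]$. Applying the inverse equivalence shows that the integer $\chi(P_x)$ is a unit.
\end{proof}

\begin{pg}\label{P:ext}
The kernel $P$ also defines an equivalence $\Psi:D(Y)\rightarrow D(X)$, with $\Psi(\mls O_y)=P_y$. The $Y$-linear equivalence $\Psi\times\mathrm{id}_Y$ takes $\mls O_\Delta$ to $P$, so
$$
R^i\pr_{2*}R\mls Hom(P,P)\simeq\mls Ext^i_{Y\times Y}(\mls O_\Delta,\mls O_\Delta)\simeq\textstyle\bigwedge^iT_Y.
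$$
These sheaves are locally free, so their formation commutes with base change. Thus $\Ext^i_{X\times U}(P,P)=H^0(U,\bigwedge^iT_Y)$ for an affine open $U\subset Y$, and $\Ext^*(P_y,P_y)$ is the exterior algebra on $T_yY$. By Serre duality the trace map
\begin{equation}\label{E:trace}
\tr:\Ext^d(P_y,P_y)\rightarrow H^d(X_{\bar k},\mls O)
\end{equation}
is an isomorphism. We write $\At(E)\in\Ext^1(E,E\otimes\Omega^1)$ for the Atiyah class of a complex $E$.
\end{pg}

\begin{lem}\label{L:detect}
In case {\rm (B)} or {\rm (C)}, with $k=\bar k$, let $\pi\in H^0(Y,\bigwedge^2T_Y)$ and $y\in Y(k)$. Regard $\pi(y)$ as an element of $\Ext^2(P_y,P_y)$, and suppose that
$$
\tr(\At(P_y)^i\circ\pi(y))=0\quad\text{in }H^{i+2}(X,\Omega^i_X)\quad\text{for }0\leq i\leq d-2.
$$
Then $\pi=0$.
\end{lem}

\begin{proof}
Since $d!$ is invertible in $k$, we have the Hochschild--Kostant--Rosenberg decomposition of Hochschild cohomology, given by contraction with the exponential of the universal Atiyah class \cite{Ye,Ca}. A class $\xi\in HH^{d-2}(X)$ therefore acts on $P_y$ by a sum $\xi_{P_y}$ of contractions of $\At(P_y)^i$ with elements of $H^{d-2-i}(X,\bigwedge^iT_X)$. The assumption gives $\tr(\xi_{P_y}\circ\pi(y))=0$, and so $\xi_{P_y}\circ\pi(y)=0$ by \eqref{E:trace}.

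The equivalence $\Psi$ identifies $HH^*(Y)$ with $HH^*(X)$, compatibly with the actions on $\mls O_y$ and $P_y$. By the decomposition for $Y$, the elements $\xi_{P_y}$ include the values at $y$ of all $\theta\in H^0(Y,\bigwedge^{d-2}T_Y)$. So every $\theta\wedge\pi$ vanishes at $y$, and hence everywhere, as $\omega_Y$ is trivial. Equivalently, $\pi$ pairs to zero with every global $2$-form on $Y$.

In case (C) we have $\bigwedge^2T_Y\simeq\Omega^2_Y$, so $\pi$ is a multiple of the bivector inverse to the nondegenerate form. This bivector pairs with the form to $\pm d/2\neq0$, so $\pi=0$. In case (B) we may assume $k=\C$ and give $Y$ a Ricci-flat K\"ahler metric. By Bochner's principle $\pi$ is parallel. Its metric dual is then a parallel, hence holomorphic, $2$-form whose pairing with $\pi$ is $|\pi|^2$. Again $\pi=0$.
\end{proof}

\section{Obstructions and Chern characters}\label{S:obs}

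\begin{pg}\label{P:base}
Let $V=k[[t]]$ in cases (A) and (B), and let $V=W(k)$ and $t=p$ in case (C). Put $V_n=V/t^{n+1}$ and $K=V[1/t]$, and let $\overline V$ be the ring defined like $V$ with $\bar k$ in place of $k$. A \emph{formal deformation} of $X$ is a smooth proper formal $V$-scheme $\mls X$ with closed fiber $X$. We write $X_n$ for its reduction to $V_n$ and $\mls X_K$ for its rigid generic fiber. Reductions of complexes are always derived.

In cases (B) and (C) let $H$ denote $H^*_\dR(X/k)$ and $H^*_\crys(X/W(k))$ respectively. For any smooth lifting $X_n$ of $X$ to $V_n$ there is a canonical isomorphism
$$
H^*_\dR(X_n/V_n)\simeq H\otimes V_n.
$$
This module has length $(n+1)\sum h^{i,j}(X)$, which is also an upper bound for the length of the Hodge cohomology of $X_n$. As in \cite[5.5]{De1}, it follows that the Hodge cohomology of $X_n$ is free and commutes with base change, and that the Hodge--de Rham spectral sequence of $X_n$ degenerates. We write $\Fil^j$ for the Hodge filtration. The same remarks apply to $Y$.

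In particular every formal deformation of $X$ or $Y$ has trivial relative canonical bundle. This holds in case (A) as well, because there $H^1(\mls O)=0$.
\end{pg}

\begin{prop}\label{P:semireg}
In case {\rm (B)} or {\rm (C)}, with $k=\bar k$, let $X_{n+1}$ be a smooth lifting of $X$ to $V_{n+1}$ and let $E_n$ be a perfect complex on $X_n$ with reduction $E$. Let $o\in\Ext^2(E,E)$ be the obstruction to extending $E_n$ to $X_{n+1}$. For $1\leq j\leq d-1$, the class $\ch_j(E)\in H$ lies in $\Fil^jH^{2j}_\dR(X_{n+1}/V_{n+1})$ if and only if $\tr(\At(E)^{j-1}\circ o)=0$.
\end{prop}

\begin{proof}
Put $I=t^{n+1}V_{n+1}$. By \ref{P:base} the map
$$
\iota:H^{j+1}(X,\Omega_X^{j-1})=H^{j+1}(X_{n+1},I\Omega^{j-1})\rightarrow H^{2j}(X_{n+1},\Omega^{<j})=H^{2j}_\dR/\Fil^j
$$
is injective. In case (B) we may assume $k=\C$. The first theorem in the introduction of \cite{Pr} then says exactly that $\ch_j(E)\in\Fil^j$ if and only if $\iota(\tr(\At(E)^{j-1}\circ o))=0$.

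For the crystalline analogue compare \cite{Ri}; we give a direct argument in case (C). Since $p\geq3$ we have $I^{[2]}=0$. For a smooth $V_n$-scheme $T$ consider its crystalline site over $(V_{n+1},I)$, with divided power ideal $J\subset\mls O$, and put $\gr^j=J^{[j]}/J^{[j+1]}$. If $T'$ is a smooth lifting of $T$ to $V_{n+1}$, the filtered Poincar\'e lemma \cite[7.2]{BO} computes the cohomology of $J^{[j]}$ by the complex
\begin{equation}\label{E:fil}
I\Omega^{j-1}_{T'}\rightarrow\Omega^j_{T'}\rightarrow\Omega^{j+1}_{T'}\rightarrow\cdots
\end{equation}
starting in degree $j-1$, and that of $\gr^j$ by
\begin{equation}\label{E:gr}
I\Omega^{j-1}_{T'}[1-j]\oplus\Omega^j_T[-j].
\end{equation}
These descriptions are multiplicative, and the first summands in \eqref{E:gr} form an ideal of square zero. Applied locally on $T$, they give the projective bundle formula for $J^{[*]}$ and $\gr^*$. So the crystalline Chern classes \cite{BI} of a vector bundle $F$ on $T$ are defined in the groups $H^{2j}(T,J^{[j]})$. Let $s_j(F)\in H^{2j}(T,J^{[j]})$ be the sum of the $j$-th powers of the Chern roots.

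Regard $F$ as a locally free $\mls O/J$-module, and let $a(F)\in H^2(T,\mls End(F)\otimes\gr^1)$ be the obstruction to lifting it to $\mls O/J^{[2]}$. We claim that $s_j(F)$ maps to $\pm\tr(a(F)^j)$ in $H^{2j}(T,\gr^j)$; here and below the signs do not depend on $F$. For line bundles this holds by the definition of $c_1$. Both sides are additive in short exact sequences, since $a(F)$ comes from the endomorphisms preserving any given subbundle. The claim follows by the splitting principle.

Now take $T=X_n$ and $T'=X_{n+1}$. If $g_{\alpha\beta}$ are liftings to $X_{n+1}$ of transition matrices of $F$, the components of $a(F)$ in \eqref{E:gr} are represented up to sign by
$$
g_{\alpha\beta}\,g_{\beta\gamma}\,g_{\alpha\gamma}^{-1}-1\qquad\text{and}\qquad dg_{\alpha\beta}\,g_{\alpha\beta}^{-1}.
$$
These are the obstruction $o(F)$ and the Atiyah class. Hence the first component of the image of $s_j(F)$ is $\pm j\,\tr(\At(F)^{j-1}\circ o(F))$. The map from \eqref{E:fil} to $\Omega^{<j}_{T'}$ factors through the first summand of \eqref{E:gr}. Therefore
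\begin{equation}\label{E:semireg}
j!\,\ch_j(F|_X)=\pm j\,\iota\big(\tr(\At(F|_X)^{j-1}\circ o(F))\big)\quad\text{in }H^{2j}_\dR/\Fil^j.
\end{equation}

The scheme $X_n$ is projective, because the $p^n$-th power of any line bundle on $X$ extends to it. So $E_n$ is represented by a bounded complex of vector bundles. The obstruction and the Atiyah class of this complex respect the stupid filtration and induce the corresponding classes of its terms. By additivity of the trace, \eqref{E:semireg} holds for $E_n$. As $j<p$ and $\iota$ is injective, the proposition follows.
\end{proof}

\section{Generic deformations}\label{S:generic}

Fix an ample line bundle $L$ on $X$ and put $h=c_1(L)$. This section proves the following result, one case at a time.

\begin{prop}\label{P:generic}
There is a formal deformation $\mls X$ of $X$ such that
$$
\deg(h\cdot\ch_{d-1}(E))=0
$$
whenever $E\in D(X_{\bar k})$ is the reduction of a perfect complex on $\mls X_{\overline V}$.
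\end{prop}

\begin{pg}
In case (A), the universal equicharacteristic deformation of $X$ has base $k[[t_1,\dots,t_{20}]]$, and it commutes with extension of $k$. By \cite[1.2, 1.5 and 1.6]{De2}, the locus to which a nontrivial line bundle on $X_{\bar k}$ extends is defined by a nonzero series $f\in\bar k[[t_1,\dots,t_{20}]]$. The zeros of $f$ form a closed nowhere dense subset of the complete metric space $(tV)^{20}$. Since $\mathrm{Pic}(X_{\bar k})$ is countable, Baire's theorem gives a point outside all these subsets. Let $\mls X$ be the corresponding deformation. If $E$ extends to $\mls X_{\overline V}$ then so does $\det E$, which is therefore trivial.
\end{pg}

\begin{pg}\label{P:first}
For the other cases we recall how the Hodge filtration moves to first order. Let $T/R$ denote $X/k$ in case (B), and a formal deformation of $X$ over $V$ in case (C). By \ref{P:base}, $T$ carries a nowhere degenerate $2$-form $\eta$. A class $\kappa\in H^1(T,T_{T/R})$ defines a deformation of $T$ over $R[\tau]/(\tau^2)$. Let $\gamma\in\Fil^{d-1}H^{2d-2}_\dR(T/R)$ have image $\bar\gamma\in H^{d-1}(T,\Omega^{d-1})$. Modulo the deformed $\Fil^{d-1}$, the horizontal extension of $\gamma$ is
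\begin{equation}\label{E:KS}
\pm\tau\,(\kappa\ctr\bar\gamma),\qquad\text{where }\kappa\ctr\bar\gamma\in H^d(T,\Omega^{d-2});
\end{equation}
see \cite[\S 1.4]{Ka}. Contraction is a derivation and $\Omega^{d+1}=0$, so
\begin{equation}\label{E:der}
(\kappa\ctr\eta)\cdot\bar\gamma=\pm\,\eta\cdot(\kappa\ctr\bar\gamma)\quad\text{in }H^d(T,\Omega^d).
\end{equation}
Note that $\kappa\mapsto\kappa\ctr\eta$ is an isomorphism onto $H^1(T,\Omega^1)$. These formulas remain valid after passing from $k$ to $\bar k$.
\end{pg}

\begin{pg}
In case (B), choose $\kappa$ with $\kappa\ctr\eta=h$. By the Bogomolov--Tian--Todorov theorem it is the first order part of a formal deformation $\mls X$. Suppose $E$ extends, and put $\gamma=\ch_{d-1}(E)$. Proposition \ref{P:semireg} and \eqref{E:KS} give $\kappa\ctr\bar\gamma=0$. Then $h\cdot\bar\gamma=0$ by \eqref{E:der}, which is the assertion since $k$ has characteristic $0$.
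\end{pg}

\begin{pg}
In case (C) we use the theorem of Brantner and Taelman \cite[\S 1.1]{BT}: a smooth proper geometrically irreducible variety over a perfect field with trivial canonical bundle, torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence has unobstructed mixed characteristic deformations.

There are only countably many $1$-cycles on $X_{\bar k}$ up to algebraic equivalence. Hence there are only countably many nonzero classes $\gamma\in H\otimes\overline V$ of the form $\ch_{d-1}(E)$. We claim that for each such $\gamma$, every lifting $X_n$ of $X$ extends to a lifting $X_{n'}$, with $n'>n$, for which $\gamma\notin\Fil^{d-1}$. Treating the classes one after another then produces a formal deformation $\mls X$. By Proposition \ref{P:semireg}, any $E$ which extends to $\mls X_{\overline V}$ has $\ch_{d-1}(E)=0$.

To prove the claim, extend $X_n$ to a formal deformation $T$. If $\gamma\notin\Fil^{d-1}$ for $T$, a suitable truncation of $T$ will do. So suppose $\gamma\in\Fil^{d-1}$. We first argue as in the proof of \cite[1.6]{De2} that $\bar\gamma\neq0$. Write $\gamma=p^a\gamma_0$ with $\gamma_0$ not divisible by $p$. Frobenius multiplies $\gamma_0$ by $p^{d-1}$, whereas it is divisible by $p^d$ on $\Fil^d$ because $d<p$ \cite[\S 8]{BO}. So $\gamma_0\notin\Fil^d$, and $\gamma\notin\Fil^d$ since $\Fil^d$ is a direct summand.

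By Serre duality and \eqref{E:der} there is now a class $\kappa\in H^1(T,T_{T/V})$ with $\kappa\ctr\bar\gamma\neq0$. Choose $N>n$ such that $\kappa\ctr\bar\gamma$ is not divisible by $p^N$. Pull back the first order deformation defined by $\kappa$ along
$$
V[\tau]/(\tau^2)\rightarrow V/p^{2N},\qquad\tau\mapsto p^N.
$$
The result is a lifting of $X_n$. Since $p\geq3$, the displayed map respects divided powers when we put $\tau^{[i]}=0$ for $i\geq2$. By crystalline base change and \eqref{E:KS}, the class of $\gamma$ modulo $\Fil^{d-1}$ on this lifting is $\pm p^N(\kappa\ctr\bar\gamma)\neq0$. This proves the claim and completes the proof of Proposition \ref{P:generic}. \qed
\end{pg}

\section{Deformations of filtered equivalences}\label{S:def}

For K3 surfaces the next result is a form of \cite[6.3]{LO1}.

\begin{prop}\label{P:deform}
Suppose that $\Phi_P$ is filtered and that $\det\Phi_P(\mls O_X)$ is trivial. For every formal deformation $\mls X$ of $X$ there are a formal deformation $\mls Y$ of $Y$ and a perfect complex $\mls P$ on $\mls X\times_V\mls Y$ with reduction $P$, such that $\det R\pr_{2*}\mls P$ is trivial.
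\end{prop}

\begin{proof}
Let $M_n$ be the stack over $V_n$ whose objects over a scheme $S$ are perfect complexes $E$ on $X_n\times_{V_n} S$, with a trivialization of $\det R\pr_{2*}E$, whose geometric fibers are simple, have no negative self-extensions, and have Euler characteristic $\epsilon$. It is algebraic and locally of finite type by \cite[\S 4]{Li}. A scalar $\lambda$ acts on the determinant by $\lambda^\epsilon$. So the objects have no automorphisms, and $M_n$ is an algebraic space carrying a universal complex. Its tangent space at $E$ is $\Ext^1(E,E)$.

The complex $P$ defines a morphism $Y\rightarrow M_0$. Since $\Psi$ is fully faithful, this morphism is injective on geometric points and bijective on tangent spaces. As $Y$ is smooth, it is an open immersion. Let $Y_n\subset M_n$ be the corresponding open subspace, a scheme with reduction $Y$, and let $P_n$ be the universal complex on $X_n\times_{V_n} Y_n$. It suffices to prove that each $Y_n$ is smooth over $V_n$, for then we take $\mls Y=\varinjlim Y_n$ and $\mls P=R\varprojlim P_n$. For this we may assume $k=\bar k$.

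Suppose $Y_n$ is smooth. For an affine open $U\subset Y$, choose a smooth lifting $U'$ of $Y_n|_U$ to $V_{n+1}$. By \cite[3.1.1]{Li} and \ref{P:ext}, the obstruction to extending $P_n$ to $X_{n+1}\times_{V_{n+1}} U'$ lies in $H^0(U,\bigwedge^2T_Y)$. Any two choices of $U'$ are isomorphic as liftings, so these obstructions glue to a section
$$
\pi\in H^0(Y,\textstyle\bigwedge^2T_Y).
$$
If $\pi=0$, we obtain morphisms $U'\rightarrow Y_{n+1}|_U$. They have flat source and are isomorphisms modulo $t$, so they are isomorphisms and $Y_{n+1}$ is smooth.

To see that $\pi=0$, let $y\in U(k)$, lift it to a section of $U'$, and let $E_n$ be the restriction of $P_n$ along this section. Then $\pi(y)\in\Ext^2(P_y,P_y)$ is the obstruction to extending $E_n$ to $X_{n+1}$.

In case (A), the trace of this obstruction is the obstruction to extending $\det E_n$ \cite{LO4}. This line bundle is trivial, by \eqref{E:point} and the vanishing of $H^1(X,\mls O_X)$. So $\pi(y)=0$ for all $y$ by \eqref{E:trace}. In cases (B) and (C) we have $\ch_j(P_y)=0$ for $j\leq d-1$ by \eqref{E:point}. Proposition \ref{P:semireg} then gives the hypothesis of Lemma \ref{L:detect}, and so $\pi=0$.
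\end{proof}

\section{A boundedness result}\label{S:bounded}

\begin{pg}
Let $F$ be a coherent sheaf. Call $F'$ a \emph{successor} of $F$ if $F'\simeq\mathrm{Ker}(\partial)/\mathrm{Im}(\partial)$ for a nonzero endomorphism $\partial$ of $F$ with $\partial^2=0$. The \emph{descendants} of $F$ are $F$ itself and the sheaves obtained from it by passing to a successor finitely many times.
\end{pg}

\begin{lem}\label{L:bounded}
The descendants of the members of a bounded family of coherent sheaves on $X_{\bar k}$ form a bounded family.
\end{lem}

\begin{proof}
We construct affine $\bar k$-schemes $S_r$ of finite type and $S_r$-flat coherent sheaves $\mls F_r$ on $X\times S_r$, whose fibers include all $r$-fold successors of members of the family. For $r=0$ they exist by assumption. Given $(S_r,\mls F_r)$, the endomorphisms of the base changes of $\mls F_r$ are represented by an $S_r$-scheme of finite type \cite[7.7.8]{EGA}. The fiberwise nonzero endomorphisms of square zero form a locally closed subscheme. Divide it into finitely many affine strata over which the cokernel and the homology of the universal endomorphism are flat. The formation of the homology then commutes with base change. Let $S_{r+1}$ be the disjoint union of the strata, and let $\mls F_{r+1}$ be this homology sheaf.

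It remains to show that $S_r$ is empty for large $r$. If not, the direct limit of the coordinate rings is nonzero, so there are a field $\Omega$ and compatible points of the sets $S_r(\Omega)$. They give an infinite sequence of coherent sheaves $F_0,F_1,\dots$ on $X_\Omega$, each a successor of the previous one. Writing $F_r=Z_r/B_r$ with $B_r\subset Z_r\subset F_0$, we get a strictly increasing chain $B_0\subset B_1\subset\cdots$ of coherent subsheaves of $F_0$. This is impossible.
\end{proof}

\begin{lem}\label{L:bock}
Let $\mls T$ be a smooth proper formal scheme over a complete discrete valuation ring with uniformizer $s$, and let $T$ be its closed fiber. Let $\mls E$ be a perfect complex on $\mls T$ with reduction $E$. Let $\mls G^i$ be the quotient of $\mls H^i(\mls E)$ by its $s$-power torsion, and put $G^i=\mls G^i/s\mls G^i$.

{\rm (i)} The sheaf $\bigoplus_iG^i$ is a descendant of $\bigoplus_i\mls H^i(E)$.

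{\rm (ii)} We have $[E]=\sum_i(-1)^i[G^i]$ in $K_0(T)$.

{\rm (iii)} If a morphism of perfect complexes $\mls E\rightarrow\mls E'$ is an isomorphism on the generic fiber, then their reductions have the same class in $K_0(T)$.
\end{lem}

\begin{proof}
Put $\mls H=\bigoplus_i\mls H^i(\mls E)$. The triangle $\mls E\xrightarrow{s}\mls E\rightarrow E$ gives an exact couple, and hence the Bockstein spectral sequence. Its first page is $E_1=\bigoplus_i\mls H^i(E)$, and its differentials are $\mls O_T$-linear of degree $1$. Its pages lie in exact sequences
$$
0\rightarrow s^{r-1}\mls H/s^r\mls H\rightarrow E_r\rightarrow\mathrm{Ker}(s:s^{r-1}\mls H\rightarrow s^{r-1}\mls H)\rightarrow0.
$$
The torsion of $\mls H$ is killed by a power of $s$. So for large $r$ we have $s^{r-1}\mls H\simeq\bigoplus_i\mls G^i$ and $E_r\simeq\bigoplus_iG^i$ as graded sheaves. This gives (i) and (ii). For (iii), apply (ii) to the cone, whose cohomology sheaves are torsion.
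\end{proof}

\section{Specialization}\label{S:spec}

In this section $\Phi_P$ is filtered with sign $\epsilon$, and $L$ and $h$ are as in Section \ref{S:generic}.

\begin{prop}\label{P:graph}
There are formal deformations $\mls X$ and $\mls Y$ of $X$ and $Y$, and a $V$-flat closed formal subscheme $\mls Z\subset\mls X\times_V\mls Y$ with closed fiber $Z$, such that $\mls Z_K\rightarrow\mls Y_K$ is an isomorphism and
\begin{equation}\label{E:class}
[P\otimes(L^m\boxtimes M)]=\epsilon[\mls O_Z]\quad\text{in }K_0(X\times Y)
\end{equation}
for some integer $m$ and some line bundle $M$ on $Y$.
\end{prop}

\begin{proof}
We first choose $m$. For a coherent sheaf $G$ on $X_{\bar k}$ consider the polynomial
$$
f_G(m)=\deg\big(h\cdot\ch_{d-1}(G\otimes L^m)\big)=\sum_{i\geq1}\frac{m^{i-1}}{(i-1)!}\deg\big(h^i\cdot\ch_{d-i}(G)\big).
$$
If the support of $G$ has dimension $r>0$, then the term with $i=r$ has positive coefficient, so $f_G\neq0$. The sheaves $\bigoplus_i\mls H^i(P_y)$, for $y\in Y(\bar k)$, form a bounded family by generic flatness and noetherian induction. By Lemma \ref{L:bounded}, only finitely many polynomials $f_G$ occur as $G$ runs through their descendants. Fix an integer $m$ which is not a root of any of the nonzero ones.

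Choose $M$ so that $Q=P\otimes(L^m\boxtimes M)$ has $\det\Phi_Q(\mls O_X)$ trivial (see \ref{P:sign}). Let $\mls X$ be as in Proposition \ref{P:generic}, and let $(\mls Y,\mls Q)$ be the deformation of $(Y,Q)$ given by Proposition \ref{P:deform}.

Next we determine the fibers of $\mls Q_K$ over $\mls Y_K$. Every point of $\mls Y_K$ comes from a morphism $\mathrm{Spf}(V')\rightarrow\mls Y$, where $V'$ is the valuation ring of a finite extension $K'$ of $\overline V[1/t]$. Let $y\in Y(\bar k)$ be its closed point, and let $\mls E$ be the pullback of $\mls Q$ to $\mls X_{V'}$. The reduction of $\mls E$ is $P_y\otimes L^m$. Let $\mls F$ be the quotient of $\bigoplus_i\mls H^i(\mls E)$ by its $t$-power torsion. By Lemma \ref{L:bock} (i), its reduction is $G\otimes L^m$ for a descendant $G$ of $\bigoplus_i\mls H^i(P_y)$.

The direct image of $\mls F$ on $\mls X_{\overline V}$ is a $\overline V$-flat coherent sheaf, and is a perfect complex since $\mls X_{\overline V}$ is regular. Its reduction is a successive extension of $[V':\overline V]$ copies of $G\otimes L^m$. So $f_G(m)=0$ by the choice of $\mls X$. By the choice of $m$, the support of $G$ is finite. Hence $\mls E_{K'}$ has finite support.

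By semicontinuity, $\mls E_{K'}$ has no negative self-extensions and at most a one-dimensional space of endomorphisms. Its Euler characteristic is $\epsilon$. It is therefore nonzero and supported at a single point. Let $a$ and $b$ be the lowest and highest degrees in which it has cohomology. There is a nonzero map $\mls H^b(\mls E_{K'})\rightarrow\mls H^a(\mls E_{K'})$, as both have finite length over the same local ring. This gives a nonzero self-extension of degree $a-b$, so $a=b$. Since $\epsilon=\pm1$, the total cohomology of $\mls E_{K'}$ on $\mls X_{K'}$ is one-dimensional.

It follows that the support of $\mls Q_K$ has finite fibers over $\mls Y_K$. It is proper over $\mls Y_K$ \cite{Lu}, and so it is finite \cite[9.6.3]{BGR}. Thus $\pr_{2*}$ is exact and faithful on coherent sheaves with this support. The perfect complex $R\pr_{2*}\mls Q_K$ has one-dimensional fibers, and $\mls Y_K$ is connected. So this complex is a line bundle placed in a single degree $i$, with $(-1)^i=\epsilon$. The line bundle is trivial because $\det R\pr_{2*}\mls Q$ is. If $\mls G$ denotes $\mls H^i(\mls Q)$ modulo $t$-power torsion, we conclude that
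$$
\mls Q_K\simeq\mls G_K[-i],\qquad\pr_{2*}\mls G_K\simeq\mls O_{\mls Y_K}.
$$

After multiplication by a power of $t$, a generator of $\pr_{2*}\mls G_K$ comes from a global section of $\mls G$. The subsheaf generated by this section is $\mls O_{\mls Z}$ for a $V$-flat closed formal subscheme $\mls Z$. The composition
$$
\mls O_{\mls Y_K}\rightarrow\pr_{2*}\mls O_{\mls Z_K}\hookrightarrow\pr_{2*}\mls G_K
$$
is bijective, so both arrows are. Hence $\mls Z_K\simeq\mls Y_K$ and $\mls O_{\mls Z_K}=\mls G_K$. Now \eqref{E:class} follows from Lemma \ref{L:bock} (ii) and (iii).
\end{proof}

\begin{lem}\label{L:comp}
The scheme $Z$ has pure dimension $d$. It has an irreducible component $\Gamma$ of multiplicity $1$ which maps birationally to both $X$ and $Y$. No other component dominates $X$ or $Y$.
\end{lem}

\begin{proof}
Since $\mls Z$ is $V$-flat and $\mls Z_K$ has pure codimension $d$, the first statement follows from Krull's principal ideal theorem. The generic fibers of $Z$ over $X$ and over $Y$ are therefore finite. Their lengths are the ranks of $R\pr_{1*}\mls O_Z$ and $R\pr_{2*}\mls O_Z$, which equal $1$ by \eqref{E:class} and \ref{P:sign}. So the two projections of $Z$ are isomorphisms over dense open sets $U_X\subset X$ and $U_Y\subset Y$. By flatness the same holds for the projections of $\mls Z$. It remains to show that $Z|_{U_Y}$ dominates $X$.

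By \ref{P:base} we can choose generators $\omega$ and $\omega'$ of $\Omega^d_{\mls X/V}$ and $\Omega^d_{\mls Y/V}$. On $\mls Z_K\simeq\mls Y_K$ we have
$$
\pr_1^*\omega=c\cdot\pr_2^*\omega'
$$
for a constant $c\in K$. The open subschemes $\mls Z|_{U_X}$ and $\mls Z|_{U_Y}$ are smooth over $V$, and both forms are regular on them. On $\mls Z|_{U_Y}$ the form $\pr_2^*\omega'$ is a generator, so $c\in V$. On $\mls Z|_{U_X}$ the form $\pr_1^*\omega$ is a generator, so $c$ is a unit. Hence $\pr_1^*\omega$ is a generator on $\mls Z|_{U_Y}$ too. Thus $Z|_{U_Y}\rightarrow X$ is \'etale, and in particular dominant.
\end{proof}

\begin{lem}\label{L:mult}
Define $\psi:K_0(X)\rightarrow K_0(Y)$ by $\psi(a)=\pr_{2*}([\mls O_Z]\cdot\pr_1^*a)$. Then for all $a\in K_0(X)$ we have
\begin{equation}\label{E:mult}
[\mls O_Z]\cdot\pr_1^*a=[\mls O_Z]\cdot\pr_2^*\psi(a)\quad\text{in }K_0(X\times Y).
\end{equation}
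\end{lem}

\begin{proof}
Let $\delta:\mls X\times_V\mls Y\rightarrow\mls X\times_V\mls X\times_V\mls Y$ be induced by the diagonal of $\mls X$. There is a natural morphism
$$
\pr_{13}^*\mls O_{\mls Z}\otimes^{\mathbb L}\pr_{23}^*\mls O_{\mls Z}\rightarrow\mls O_{\mls Z\times_{\mls Y}\mls Z}\rightarrow\delta_*\mls O_{\mls Z}.
$$
Since $\mls Z_K$ is the graph of a morphism $\mls Y_K\rightarrow\mls X_K$, its preimages under $\pr_{13}$ and $\pr_{23}$ meet transversally along $\delta(\mls Z_K)$. So this morphism is an isomorphism on the generic fiber. Lemma \ref{L:bock} (iii) gives
$$
\pr_{13}^*[\mls O_Z]\cdot\pr_{23}^*[\mls O_Z]=\delta_*[\mls O_Z]\quad\text{in }K_0(X\times X\times Y).
$$
Multiplying by the pullback of $a$ from the first factor and pushing forward along $\pr_{23}$ gives \eqref{E:mult}.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:bir}}\label{S:proof}

\begin{pg}\label{P:proofbir}
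We keep the notation of Section \ref{S:spec} and begin with Theorem \ref{T:bir}. By Lemma \ref{L:comp}, $\Gamma$ is the graph of a birational map from $X$ to $Y$ defined over $k$. Multiplying \eqref{E:mult} by $\pr_1^*b$ and pushing forward to $Y$ gives $\psi(ab)=\psi(a)\psi(b)$. By \eqref{E:class}, $\psi$ is up to sign the map induced by an equivalence, so it is bijective. Hence it is a ring isomorphism. Using \eqref{E:class} again, we find
$$
[\Phi_P(E)]=\epsilon\,[M]^{-1}\psi([L]^{-m})\cdot\psi([E]).
$$
Taking $E=\mls O_X$ identifies the first factor with $[\Phi_P(\mls O_X)]$. This proves Theorem \ref{T:bir}. \qed
\end{pg}

\begin{pg}\label{P:proofmain}
Now suppose that $\Phi_P$ is strongly filtered, and take for $L$ an ample line bundle such that $L'=\det\Phi_P(L)$ is ample or antiample. The class $[\Phi_P(\mls O_X)]$ has rank $1$ and trivial determinant. So by \ref{P:proofbir} the class $\psi([L])$ has rank $1$ and determinant $L'$. Write $h$ and $h'$ for the pullbacks of $c_1(L)$ and $c_1(L')$ to $X\times Y$. Take $a=[L]$ in \eqref{E:mult} and compare Chern characters in codimension $d+1$. We obtain
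\begin{equation}\label{E:hh}
[Z]\cdot(h-h')=0\quad\text{in }\mathrm{CH}^{d+1}(X\times Y)_\Q.
\end{equation}
If $L'$ were antiample then $h-h'$ would be ample, which contradicts \eqref{E:hh} since $[Z]$ is effective and nonzero. So $L'$ is ample, and $h+h'$ is ample on $X\times Y$.

By \eqref{E:hh}, the intersection numbers $[Z]\cdot h^i(h')^{d-i}$ have a common value $v$. Only $\Gamma$ dominates $X$ or $Y$, so $[\Gamma]\cdot h^d=[\Gamma]\cdot(h')^d=v$. The Khovanskii--Teissier inequalities for the nef classes $h$ and $h'$ on $\Gamma$ \cite[\S 1.6.A]{La} give
$$
[\Gamma]\cdot h^i(h')^{d-i}\geq\big([\Gamma]\cdot h^d\big)^{i/d}\big([\Gamma]\cdot(h')^d\big)^{(d-i)/d}=v.
$$
So the effective cycle $[Z]-[\Gamma]$ has degree at most $0$ with respect to $h+h'$. Thus $[Z]=[\Gamma]$.

On $\Gamma$ we now have
$$
(h-h')(h+h')^{d-1}=(h-h')^2(h+h')^{d-2}=0.
$$
By the Hodge index theorem \cite[9.6.3]{Kl}, $h-h'$ is numerically trivial on $\Gamma$. Hence $h$ and $h'$ are both ample on $\Gamma$, and the two projections of $\Gamma$ are finite. They are birational with normal targets, so they are isomorphisms. Thus $\Gamma=\Gamma_\sigma$ for an isomorphism $\sigma:X\rightarrow Y$.

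Since $Z$ has pure dimension $d$, its underlying set is $\Gamma_\sigma$. So $\mls Z\rightarrow\mls Y$ is finite. The finite $\mls O_{\mls Y}$-algebra $\pr_{2*}\mls O_{\mls Z}$ has no $t$-torsion and coincides with $\mls O_{\mls Y}$ after inverting $t$. As $\mls Y$ is normal, it equals $\mls O_{\mls Y}$. Therefore $Z=\Gamma_\sigma$ as schemes. Equation \eqref{E:class} now reads
$$
[P]=[\mls O_{\Gamma_\sigma}\otimes\pr_2^*N],\qquad N=\sigma_*L^{-m}\otimes M^{-1}.
$$
Pushing forward to $Y$ and taking determinants gives $N\simeq\det\Phi_P(\mls O_X)\simeq\mls O_Y$. This proves Theorem \ref{T:main}. \qed
\end{pg}

\end{document}
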